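\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Curvelets and Images of Bounded Curvature}
\author{Claude}
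\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The role of wavelets in imaging is explained by the space of functions of bounded variation, which lies between the $\ell^1$ and the weak $\ell^1$ space of wavelet coefficients. We identify a space which plays this role for curvelets and shearlets. It consists of the images whose level lines have finite length and finite total curvature, in the convex sense used in models of the visual cortex. We first prove that it lies between the $\ell^1$ and the weak $\ell^1$ space of suitably normalized curvelet coefficients. As a consequence, every curvelet smoothness space with $1<p<2$ that admits edges is an interpolation space between it and a Sobolev space. We then show that soft thresholding of curvelet coefficients minimizes the associated curvature-regularized denoising functional up to an absolute factor, for every input and every regularization parameter. Finally, we determine the optimal approximation rate for images of bounded Masnou--Morel energy, which may have arbitrarily many edges. The squared $N$-term error of curvelets is $O(N^{-4/3})$ without a logarithmic factor, no frame has faster coefficient decay, and wavelets only reach $N^{-1}$.
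\end{abstract}

\section{Introduction}

Each representation system of applied harmonic analysis is designed for some kind of structure, and it is best understood once this structure has been captured by a function space. For {\em wavelets} and images, that space is $BV$, which measures the total length of the level lines. Cohen, DeVore, Petrushev, and Xu \cite{CDPX} proved that in two dimensions it lies between the $\ell^1$ and the weak $\ell^1$ space of Haar coefficients, and that thresholding solves the denoising problem of Rudin, Osher, and Fatemi \cite{ROF} up to a constant factor. Weighted estimates and interpolation results followed in \cite{CDDD}, and the stability of thresholding for general wavelets in \cite{BDKPW}.

Length does not tell a smooth edge from a ragged one, and neither do wavelets. This led to {\em curvelets} \cite{CD04} and {\em shearlets} \cite{GL07,KL11}, which approximate cartoon-like functions at an almost optimal rate. The frameworks of parabolic molecules \cite{GK14} and of {\em $\alpha$-molecules} \cite{GKKS} explain why these systems behave alike, and they allow results to be transferred between them. The results available for transfer, however, mainly concern variants of the cartoon model with a fixed number of edges \cite{GKKS2,Sch16}. The associated smoothness spaces \cite{BN07,LMN13}, which are named in \cite{GKKS} as an intended application of the framework, are defined by coefficients or by frequency decompositions, not by the geometry of the image. Geometric measures of anisotropic smoothness were proposed by Mirebeau and Cohen \cite{MC10} for adaptive triangulations, but these are not seminorms.

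A second line of research addressed the same defect of $BV$ by penalizing the {\em curvature} $\kappa$ of the level lines. Masnou and Morel \cite{MM98} introduced the energy $\int(1+|\kappa|^p)|\nabla f|$, whose relaxation was studied in \cite{AM03}. Models of the visual cortex \cite{PT99,CS06} lift the level lines to the space of positions and orientations. There the energy becomes convex, as was exploited by Bredies, Pock, and Wirth \cite{BPW15} and by Chambolle and Pock \cite{CP19}.

In this paper we show that these two lines of research describe the same class of images, in the same precise sense in which wavelets and total variation do. To our knowledge, no such relation was known.

\subsection{Towards a Function Space for Parabolic Scaling}

The theory of $BV$ suggests what to ask of a function space for curvelets.
\begin{itemize}
\item[(D1)] It is defined by the geometry of the image and contains functions with edges.
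\item[(D2)] It lies between the $\ell^1$ and the weak $\ell^1$ space of the coefficients.
\item[(D3)] It describes the smoothness spaces of the system.
\item[(D4)] Its denoising problem is solved, up to a constant factor, by thresholding.
\item[(D5)] It leads to optimal approximation results without a bound on the number of edges.
\end{itemize}
A simple heuristic shows where to look. An $\alpha$-molecule at scale $2^{-j}$ records the displacement of an edge by $2^{-j}$ along a piece of length $2^{-j\alpha}$. This forces the edge to turn by an angle $2^{-j(1-\alpha)}$. Length and turning are of the same order at all scales exactly when $\alpha=\frac12$. Parabolic scaling should therefore be matched with the sum of length and total curvature.

\subsection{The Space of Bounded Curvature}

Our space $\cK$, introduced in Definition~\ref{def:K}, is the unoriented version of the lifted functional in \cite{CP19}. It satisfies (D1) by construction. For a curvelet frame $(\psi_\lambda)_\lambda$ with scale index $j$, Theorem~\ref{thm:main} gives (D2) in the form
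\[
\big\|(2^{j/4}\ip{f}{\psi_\lambda})_\lambda\big\|_{\omega\ell^1}\;\lesssim\;\|f\|_{\cK}\;\lesssim\;\big\|(2^{j/4}\ip{f}{\psi_\lambda})_\lambda\big\|_{\ell^1},
\]
where $\omega\ell^1$ denotes weak $\ell^1$. A weighted version of this estimate yields (D3) in Corollary~\ref{cor:interp}. For (D4), Theorem~\ref{thm:rof} shows that soft thresholding $S_t$ satisfies
\[
\|f-S_tf\|_2^2+t\|S_tf\|_\cK\;\le\; C\inf_{g\in\cK}\big(\|f-g\|_2^2+t\|g\|_\cK\big)\qquad\text{for all }f\in L^2(\R^2),\ t>0.
\]
Desideratum (D5) is met by Theorems~\ref{thm:rate} and~\ref{thm:lower}, which identify $N^{-4/3}$ as the optimal squared error for images with $\int(1+|\kappa|)|\nabla f|\le1$. The coefficient estimates and this rate carry over to shearlets and other parabolic molecules (Corollary~\ref{cor:transfer}).

All results concern the plane and $\alpha=\frac12$. The statement on denoising is for the norm of $\cK$. We do not claim it for the oriented functional of \cite{CP19} or for the non-convex energy of \cite{MM98}.

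\subsection{Expected Impact}

\begin{itemize}
\item {\em Theory of Function Spaces:} Membership in a curvelet or shearlet smoothness space acquires a geometric meaning, namely approximability by images whose level lines turn little.
\item {\em Variational Imaging:} The denoising problem for $\cK$ is posed over vector measures in three variables. One curvelet transform and one thresholding step solve it up to a constant factor.
\item {\em Approximation Theory:} The advantage of curvelets over wavelets persists for an established image model in which every level line may be an edge. On this model curvelets are optimal without logarithmic loss.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:frame} recalls curvelets and defines $\cK$, and Section~\ref{sec:ex} gives examples. The coefficient estimates and their consequences for smoothness spaces and denoising are presented in Section~\ref{sec:coef}. Section~\ref{sec:approx} treats sparse approximation. The longer proofs are collected in Section~\ref{sec:proofs}.

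\section{A Geometric Framework for Parabolic Molecules}\label{sec:frame}

All functions on $\R^2$ are real-valued. We write $a\lesssim b$ if $a\le Cb$ with a constant independent of the functions and indices involved, and $a\asymp b$ if also $b\lesssim a$. Let $\T=\R/\pi\Z$ and $(z_1,z_2)^\perp=(-z_2,z_1)$. We put $\nu_\theta=(\cos\theta,\sin\theta)$ and $\tau_\theta=\nu_\theta^\perp$.

\subsection{Curvelets}

We work with the Parseval frame $(\psi_\lambda)_\lambda$ of $\frac12$-curvelets from \cite[Definition 2.2]{GKKS} and \cite{GKKS2}, and use only the following features of it. An index $\lambda=(j,\ell,k)$ consists of a scale $j\ge0$, a direction $\ell$, and a position $k\in\Z^2$. We denote the indices of scale $j$ by $\Lambda_j$ and set $r_\lambda=r_j=2^{-j/2}$. The angles $\theta_\lambda$ depend only on $(j,\ell)$ and are equally spaced in $\T$ with step $\asymp r_j$. We have
\[
\psi_\lambda(x)=2^{3j/4}g_{j,\ell}(y_\lambda(x)),\qquad y_\lambda(x)=\big(2^j\,\nu_{\theta_\lambda}\!\cdot x,\;2^{j/2}\,\tau_{\theta_\lambda}\!\cdot x\big)-k .
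\]
The functions $\hat g_{j,\ell}$ are supported in a fixed compact set, and their derivatives of each order are uniformly bounded. For $j\ge1$ we have $|\xi|\asymp2^j$ on the support of $\hat\psi_\lambda$. We denote the zero of $y_\lambda$ by $x_\lambda$ and abbreviate
\[
c_\lambda(f)=\ip{f}{\psi_\lambda},\qquad w_\lambda=2^{j/4},\qquad d_\lambda(f)=w_\lambda c_\lambda(f).
\]

\subsection{The Phase Space}

Let $\M=\R^2\times\T$. A tangent vector $(v,b)$ at $(x,\theta)$ is {\em horizontal} if $\nu_\theta\cdot v=0$. The horizontal derivatives are $\partial_\theta$ and $X=\tau_\theta\cdot\nabla_x$, the latter defined up to sign, and we write $\nabla_H=(X,\partial_\theta)$. Let $\dist$ be the infimum of the lengths of horizontal paths between two points. Balls and Lipschitz constants on $\M$ refer to this metric. For $p=(x,\theta)$ and $p'=(x',\theta')$,
\begin{equation}\label{eq:ballbox}
\dist(p,p')\asymp|\theta-\theta'|+|x-x'|+|\nu_\theta\cdot(x-x')|^{1/2}.
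\end{equation}
Indeed, a horizontal path of length $D$ from $p$ moves by at most $D^2$ in the direction $\nu_\theta$. Conversely, a displacement $z\nu_\theta$ equals $a\tau_\theta+a'\tau_{\theta+s}$ with $s=\min\{1,|z|^{1/2}\}$ and $|a|,|a'|\lesssim|z|/s$. It is realized by moving, turning, moving, and turning back.

Locally, $\dist^2$ is thus comparable to Smith's pseudodistance \cite{Smi98}, on which the index distance of \cite{GKKS} is based. By \eqref{eq:ballbox}, a ball of radius $R$ has volume $\lesssim R^4$, and volume $\asymp R^4$ if $R\lesssim1$. With $p_\lambda=(x_\lambda,\theta_\lambda)$ we also obtain
\begin{equation}\label{eq:count}
\#\{\lambda\in\Lambda_j:\dist(p,p_\lambda)\le Dr_j\}\lesssim D^4\qquad\text{for }p\in\M,\ D\ge1.
\end{equation}

\subsection{Definition of the Space}

Let $T=(v,b)$ be a finite $\R^3$-valued measure on $\M$, with total variation measure $|T|$ and mass $\|T\|=|T|(\M)$. It acts on a one-form $\omega=A\cdot dx+B\,d\theta$ by $T(\omega)=\int A\cdot dv+\int B\,db$.

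\begin{definition}\label{def:K}
The measure $T$ is a {\em horizontal cycle} if $\nu_\theta\cdot v=0$ and $\dv T=0$. It is a {\em lift} of $f$ if, in addition, the marginal of $v$ on $\R^2$ equals $\nabla^\perp f$. The {\em space of bounded curvature} $\cK$ consists of all $f\in L^1(\R^2)$ which have a lift, with the norm
\[
\|f\|_\cK=\|f\|_1+\inf\{\|T\|:T\text{ is a lift of }f\}.
\]
\end{definition}

The definition follows Chambolle and Pock \cite{CP19}. They use oriented directions and do not allow backward motion, so that a cusp costs a rotation by $\pi$. Each of their lifts projects to one of ours. Hence our upper bounds for coefficients apply to their functional as well.

Clearly $\cK\subset BV\subset L^2$. Lifts of bounded mass have weak-$*$ cluster points, and the defining conditions pass to the limit. Therefore $\|\cdot\|_\cK$ is lower semicontinuous with respect to convergence in $L^2$, and $\cK$ is a Banach space.

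\begin{remark}\label{rem:smooth}
Rigid motions act transitively on $\M$ and preserve horizontal cycles and their mass. Let $T$ be a lift of $f$, and average both over rigid motions against a smooth approximate identity. We obtain functions $f_n\to f$ in $L^2$ with $\|f_n\|_1\le\|f\|_1$, and lifts $T_n$ with smooth densities and $\|T_n\|\le\|T\|$. A smooth horizontal cycle satisfies $T(dU)=0$ for every compactly supported Lipschitz function $U$.
\end{remark}

\section{Examples of Functions of Bounded Curvature}\label{sec:ex}

\subsection{Curves and Level Lines}\label{sub:curves}

Let $\sigma$ be a smooth Jordan curve with curvature $\kappa$ and interior $\intr\sigma$. Attaching to each point its normal direction gives a closed horizontal path. Suitably oriented, this path is a lift of $\one_{\intr\sigma}$, and its mass is at most
\[
E(\sigma)=\int_\sigma(1+|\kappa|)\,ds .
\]
Now let $f\in C_c^\infty(\R^2)$, and let $\kappa$ denote the curvature of its level lines. By the coarea formula, the Masnou--Morel energy
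\[
E(f)=\int_{\{\nabla f\ne0\}}(1+|\kappa|)\,|\nabla f|\,dx
\]
is the integral over $t$ of the energies of the curves in $\{f=t\}$. Given $h>0$, Sard's theorem and averaging over $t_0$ provide regular levels $t_0+h\Z$ whose energies sum to at most $E(f)/h$. Quantizing $f$ at these levels changes it by at most $h$ and yields a finite sum
\begin{equation}\label{eq:layers}
\sum_\sigma a_\sigma\one_{\intr\sigma}\quad\text{over pairwise disjoint smooth Jordan curves,}
\end{equation}
with $\sum|a_\sigma|E(\sigma)\le E(f)$. In particular, $\|f\|_\cK\le\|f\|_1+E(f)$.

\subsection{Curvelets}

A single curvelet has a lift which is concentrated near its own direction. The operator used to construct it is a component of Rumin's differential \cite{Rum94}.

\begin{prop}\label{prop:atom}
For all $\lambda$ we have $\|\psi_\lambda\|_\cK\lesssim w_\lambda$.
\end{prop}

\begin{proof}
Let $Y=\nu_\theta\cdot\nabla_x$. For a smooth function $G$ on $\M$ which decays rapidly with its derivatives, put
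\[
v=(2YG-X\partial_\theta G)\,\tau_\theta,\qquad b=X^2G .
\]
Since $\partial_\theta\tau_\theta=-\nu_\theta$, we have $\partial_\theta b=X^2\partial_\theta G-2XYG=-\dv_xv$. An integration by parts gives
\[
\int_\T v\,d\theta=\int_\T(\tau_\theta YG-\nu_\theta XG)\,d\theta=\nabla^\perp\!\int_\T G\,d\theta .
\]
Thus $(v,b)$ is a lift of $\int G\,d\theta$. With $r=r_\lambda$, we choose $G=\psi_\lambda(x)\,r^{-1}h((\theta-\theta_\lambda)/r)$, where $h\in C_c^\infty(-1,1)$ has integral one. On the support of $G$, each of $X$ and $\partial_\theta$ contributes a factor $\lesssim r^{-1}$, and $Y$ contributes a factor $\lesssim r^{-2}$. The mass is therefore $\lesssim r^{-2}2^{-3j/4}=w_\lambda$. Moreover, $\|\psi_\lambda\|_1\lesssim1$.
\end{proof}

\section{Analysis of the Curvelet Coefficients}\label{sec:coef}

\subsection{Almost Characterization}

In the opposite direction, we express a coefficient as the action of a lift on a one-form which is localized in phase space. The localization is measured by
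\[
\varrho_\lambda(x)=(1+|y_\lambda(x)|)^{-10},\qquad u_\lambda(\theta)=|\sin(\theta-\theta_\lambda)|,\qquad L_\lambda=1+\frac{u_\lambda}{r_\lambda},\qquad W_\lambda=\frac{\varrho_\lambda}{L_\lambda^{2}} .
\]
The next lemma is proved in Subsection~\ref{sub:forms}. Its parameter $\delta$ will be needed in Section~\ref{sec:approx}.

\begin{lemma}\label{lem:forms}
There is a constant $C_0$ with the following property. Let $\lambda\in\Lambda_j$ with $j\ge1$, write $r=r_j$ and $u=u_\lambda$, and put $\Psi_\lambda=-w_\lambda\nabla^\perp\Delta^{-1}\psi_\lambda$. For each $\delta\ge r$ there are a smooth function $U^\delta_\lambda$ and a smooth form $\omega^\delta_\lambda=A^\delta_\lambda\cdot dx+B^\delta_\lambda\,d\theta$ on $\M$, with frequency support in $x$ contained in that of $\psi_\lambda$, such that the following hold.
\begin{enumerate}
\item[(i)] On horizontal vectors, $\Psi_\lambda\cdot dx=\omega^\delta_\lambda+dU^\delta_\lambda$.
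\item[(ii)] We have
\[
|A^\delta_\lambda|\lesssim\one_{\{u\le2C_0\delta\}}\,\varrho_\lambda,\qquad|B^\delta_\lambda|\lesssim\frac{r^2\varrho_\lambda}{(\delta+u)^2},\qquad|U^\delta_\lambda|\lesssim\frac{r^2\varrho_\lambda}{\delta+u}.
\]
Moreover, $U^\delta_\lambda=U^{\delta'}_\lambda$ where $u\ge2C_0\max\{\delta,\delta'\}$.
\item[(iii)] The components of $\omega_\lambda:=\omega^r_\lambda$ satisfy $|\omega_\lambda|\lesssim W_\lambda$ and $|\nabla_H\omega_\lambda|\lesssim r^{-1}L_\lambda W_\lambda$.
\end{enumerate}
\end{lemma}

Since $d_\lambda(f)=\int\Psi_\lambda\cdot\nabla^\perp f$, part (i) shows that
\begin{equation}\label{eq:pairing}
d_\lambda(f)=T(\omega_\lambda)\qquad\text{for every lift $T$ of $f$ and }j\ge1 .
\end{equation}
Let $D_\lambda(p)=1+\dist(p,p_\lambda)/r_\lambda$. By \eqref{eq:ballbox}, $D_\lambda\lesssim L_\lambda(1+|y_\lambda|)$. At each point and scale, $O(2^m)$ directions satisfy $L_\lambda\le2^m$. Summing first over $k$ and then over $\ell$, we obtain
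\begin{equation}\label{eq:sumW}
\sum_{\lambda\in\Lambda_j}W_\lambda(p)D_\lambda(p)^{1/2}\lesssim1\qquad\text{for all }p\in\M .
\end{equation}
Together with the trivial bound $\sum_{\Lambda_0}|c_\lambda(f)|\lesssim\|f\|_1$, this gives
\begin{equation}\label{eq:scale}
\sum_{\lambda\in\Lambda_j}|d_\lambda(f)|\lesssim\|f\|_\cK\qquad\text{for all }j\ge0 .
\end{equation}
Our first main result controls all scales at once.

\begin{theorem}\label{thm:main}
For every sequence $(a_\lambda)_\lambda$,
\begin{equation}\label{eq:synth}
\Big\|\sum_\lambda a_\lambda\psi_\lambda\Big\|_\cK\lesssim\sum_\lambda w_\lambda|a_\lambda| .
\end{equation}
Conversely, for every $\gamma<1$ there is a constant $C_\gamma$ such that, for all $f\in\cK$ and $\eps>0$,
\begin{equation}\label{eq:weak}
\sum_{\lambda\,:\,|d_\lambda(f)|>\eps r_\lambda^\gamma}r_\lambda^\gamma\le\frac{C_\gamma}{\eps}\,\|f\|_\cK .
\end{equation}
In particular, $\|(d_\lambda(f))_\lambda\|_{\omega\ell^1}\lesssim\|f\|_\cK\lesssim\|(d_\lambda(f))_\lambda\|_{\ell^1}$.
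\end{theorem}

Estimate \eqref{eq:synth} follows from Proposition~\ref{prop:atom}. The proof of \eqref{eq:weak} is given in Subsection~\ref{sub:weak}. The form of \eqref{eq:weak} is modelled on \cite{CDDD}. The argument there relies on level sets and the isoperimetric inequality, which are not available for cycles of codimension two.

\begin{remark}\label{rem:disc}
The theorem is sharp. Let $f$ be the indicator function of the unit disc. Its natural lift is a helix, so \eqref{eq:pairing} gives $|d_\lambda(f)|\lesssim\int_\T L_\lambda^{-2}d\theta\lesssim r_j$. The energy of $\hat f$ in $\{2^j\le|\xi|\le2^{j+1}\}$ is $\asymp2^{-j}$ for large $j$. Hence $\sum_{\Lambda_j}d_\lambda(f)^2\gtrsim r_j$ for infinitely many $j$. By \eqref{eq:scale}, the coefficients below $\eps r_j$ contribute only $O(\eps r_j)$ to this sum. For a fixed small $\eps$ and each of these $j$, the number of coefficients above $\eps r_j$ is therefore $\gtrsim r_j^{-1}$. So \eqref{eq:weak} fails for $\gamma=1$, and $\omega\ell^1$ cannot be replaced by $\ell^1$.
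\end{remark}

\subsection{Description of the Smoothness Spaces}

The curvelet smoothness space $G^\sigma_p$ consists of the tempered distributions with $\sum_\lambda|2^{j\sigma}c_\lambda(f)|^p<\infty$, see \cite{BN07}. For $p=2$ it is the Sobolev space $H^\sigma$. As in \cite{CDDD}, the weak-type estimate is enough to identify real interpolation spaces exactly.

\begin{cor}\label{cor:interp}
Let $1<p<2$ and $\sigma<\frac34-\frac1{2p}$. Define $\vartheta=\frac2p-1$, and define $s<\frac12$ by $\sigma=(1-\vartheta)s+\frac\vartheta4$. Then, with equivalent norms,
\[
G^\sigma_p=(H^s,\cK)_{\vartheta,p}.
\]
\end{cor}

\begin{proof}
Let $\gamma=4s-1<1$, and let $\mathfrak m$ be the measure which gives the index $\lambda$ the mass $r_\lambda^\gamma$. The map $f\mapsto(d_\lambda(f)/r_\lambda^\gamma)_\lambda$ is bounded from $H^s$ to $L^2(\mathfrak m)$, and by \eqref{eq:weak} from $\cK$ to $L^{1,\infty}(\mathfrak m)$. Its left inverse, the correspondingly weighted synthesis operator, is bounded from $L^2(\mathfrak m)$ to $H^s$, and by \eqref{eq:synth} from $L^1(\mathfrak m)$ to $\cK$. Both couples of sequence spaces interpolate to $L^p(\mathfrak m)$ \cite[Theorem 5.3.1]{BL}. Finally, $\sum_\lambda|d_\lambda|^pr_\lambda^{\gamma(1-p)}=\sum_\lambda|2^{j\sigma}c_\lambda|^p$.
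\end{proof}

By Remark~\ref{rem:disc}, the admissible values of $\sigma$ are exactly those for which $G^\sigma_p$ contains the indicator function of the disc. The case $\sigma=0$ characterizes the functions whose curvelet coefficients lie in $\ell^p$.

\subsection{Thresholding and Curvature Regularization}

For $t>0$ and $f\in L^2(\R^2)$, soft thresholding is defined by the finite sum
\[
S_tf=\sum_\lambda\sgn(c_\lambda(f))\,\big(|c_\lambda(f)|-tw_\lambda\big)_+\,\psi_\lambda .
\]
The $\cK$-norm of $S_tf$ cannot be controlled through \eqref{eq:synth} alone, because the $\ell^1$ norm diverges already for the disc. Nevertheless, the following analogue of the stability results in \cite{CDPX,BDKPW} holds. It is proved in Subsection~\ref{sub:stable}.

\begin{prop}\label{prop:stable}
For all $g\in\cK$ and $t>0$ we have $\|S_tg\|_\cK\lesssim\|g\|_\cK$.
\end{prop}

This leads to our second main result.

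\begin{theorem}\label{thm:rof}
There is a constant $C$ such that, for all $f\in L^2(\R^2)$ and $t>0$,
\[
\|f-S_tf\|_2^2+t\|S_tf\|_\cK\le C\inf_{g\in\cK}\big(\|f-g\|_2^2+t\|g\|_\cK\big).
\]
\end{theorem}

\begin{proof}
Let $g\in\cK$ and $F=\|f-g\|_2^2+t\|g\|_\cK$. Since $r_\lambda^{-1}=w_\lambda^2$, estimate \eqref{eq:weak} with $\gamma=-1$ reads
\begin{equation}\label{eq:weak2}
\sum_{|c_\lambda(g)|>\eps w_\lambda}w_\lambda^2\lesssim\eps^{-1}\|g\|_\cK .
\end{equation}
Multiplying by $2\eps$ and integrating over $(0,t)$ gives $\sum_\lambda\min\{|c_\lambda(g)|,tw_\lambda\}^2\lesssim t\|g\|_\cK$. Therefore
\[
\|f-S_tf\|_2^2\le\sum_\lambda\min\{|c_\lambda(f)|,tw_\lambda\}^2\lesssim F .
\]
Let $\Gamma$ be the set of indices at which $|c_\lambda(g)|$ or $|c_\lambda(f-g)|$ exceeds $tw_\lambda/2$. By \eqref{eq:weak2} and Parseval's identity, $t^2\sum_\Gamma w_\lambda^2\lesssim F$. The thresholded coefficients of $f$ and $g$ vanish outside $\Gamma$, and they differ by at most $|c_\lambda(f-g)|$. Hence \eqref{eq:synth} gives
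\[
t\|S_tf-S_tg\|_\cK\lesssim\sum_{\lambda\in\Gamma}tw_\lambda|c_\lambda(f-g)|\le t^2\sum_{\lambda\in\Gamma}w_\lambda^2+\|f-g\|_2^2\lesssim F .
\]
Proposition~\ref{prop:stable} gives $t\|S_tg\|_\cK\lesssim F$, which completes the proof.
\end{proof}

\section{Sparse Approximations}\label{sec:approx}

\subsection{Model Situation}

The curves which make up a lift may cross when projected to the plane, whereas the level lines of an image cannot. Our image model retains this constraint.

\begin{definition}
The class $\cE$ is the closure in $L^2(\R^2)$ of the finite sums \eqref{eq:layers} with curves in $[0,1]^2$ and $\sum_\sigma|a_\sigma|E(\sigma)\le1$.
\end{definition}

By Subsection~\ref{sub:curves}, $\cE$ contains all $L^2$-limits of functions $f\in C_c^\infty((0,1)^2)$ with $E(f)\le1$. Up to a constant factor, it also contains the indicator functions of polygons and $C^2$ Jordan domains in the unit square. Every closed curve has $E(\sigma)\ge2\pi$. Hence $\|f\|_\infty\le1$ and $\|f\|_\cK\le2$ on $\cE$. Since $\cE$ contains a multiple of the indicator function of a disc, the squared $N$-term error of wavelets on $\cE$ is no better than $N^{-1}$, see \cite{CD04}.

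\subsection{Sparse Approximation with Curvelets}

There are about $2^{2j}$ curvelets of scale $j$ in the unit square. Disjoint curves can occupy only about $2^{3j/2}$ of them. The next estimate, proved in Subsection~\ref{sub:arcs}, makes this precise.

\begin{prop}\label{prop:arcs}
For $\frac23<q\le1$, $f\in\cE$, and $j\ge0$ we have $\sum_{\lambda\in\Lambda_j}|d_\lambda(f)|^q\lesssim r_j^{-3(1-q)}$, with a constant depending only on $q$.
\end{prop}

\begin{theorem}\label{thm:rate}
Uniformly for $f\in\cE$, the $n$-th largest curvelet coefficient is $O(n^{-7/6})$ in modulus. The approximation $f_N$ from the $N$ largest coefficients satisfies
\[
\|f-f_N\|_2^2\lesssim N^{-4/3}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:arcs} with $q=1$ and $q=\frac34$ gives $\sum_{\Lambda_j}|c_\lambda|\lesssim2^{-j/4}$ and $\sum_{\Lambda_j}|c_\lambda|^{3/4}\lesssim2^{3j/16}$. Splitting the following sum at $2^j\approx\eps^{-4/7}$, we obtain
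\[
\#\{\lambda:|c_\lambda|>\eps\}\lesssim\sum_{j\ge0}\min\big\{\eps^{-1}2^{-j/4},\;\eps^{-3/4}2^{3j/16}\big\}\lesssim\eps^{-6/7}.
\]
This is the first claim. It implies $\|f-f_N\|_2^2\lesssim\sum_{n>N}n^{-7/3}\lesssim N^{-4/3}$.
\end{proof}

\subsection{Optimality Result}

The matching lower bounds use the method of embedded hypercubes \cite{Don01}.

\begin{theorem}\label{thm:lower}
The following statements hold, with constants $c>0$ independent of $N\ge2$.
\begin{enumerate}
\item[(i)] For every frame of $L^2(\R^2)$ and every $N$ there is an $f\in\cE$ whose frame coefficients, after removal of the $N$ largest, have square sum at least $cN^{-4/3}$.
\item[(ii)] For every sequence in $L^2(\R^2)$, every $a\ge1$, and every $N$ there is an $f\in\cE$ whose squared distance from the span of any $N$ of the first $N^a$ elements is at least $c(N\log N)^{-4/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
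Fix $f_0\in C_c^\infty((0,1)^2)$ whose level lines have bounded curvature and which equals $x_1$ plus a constant on some square $Q$. A suitable function of the distance to a smooth convex body with a vertical side has these properties. Fix $0\ne\phi\in C_c^\infty((0,1)^2)$ with $\|\nabla\phi\|_\infty\le\frac12$. For small $r$ let
\[
f=f_0+\sum_k\epsilon_k\,r^2\phi(r^{-2}x_1-k_1,\;r^{-1}x_2-k_2),\qquad|\epsilon_k|\le1,
\]
where the sum runs over an even number $n\asymp r^{-3}$ of bumps supported in $Q$. On $Q$ we have $\partial_1f\asymp1$ and
\[
|\partial_2f|\lesssim r,\qquad|\partial_1^2f|\lesssim r^{-2},\qquad|\partial_1\partial_2f|\lesssim r^{-1},\qquad|\partial_2^2f|\lesssim1 .
\]
The level lines thus have uniformly bounded curvature, and $E(f)\lesssim1$. After division by a constant, $\cE$ contains a solid $n$-dimensional cube with side length $2\rho$, where $n\rho^2\asymp r^4\asymp n^{-4/3}$.

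(i) Let $A,B$ be the frame bounds, and choose the $\epsilon_k$ as independent random signs. Each frame coefficient $c_\mu$ is a constant plus a Rademacher sum of some variance $v_\mu\le B\rho^2$, and $\sum_\mu v_\mu\ge An\rho^2$. By symmetry and the Paley--Zygmund inequality, $c_\mu^2\ge v_\mu/2$ with probability at least $1/24$. Hence some choice of signs gives $\sum_\mu\min\{c_\mu^2,B\rho^2\}\ge An\rho^2/48$. Any $N$ terms contribute at most $NB\rho^2$ to this sum. The claim follows by taking $n$ comparable to a large multiple of $N$.

(ii) Identify the cube with $[-1,1]^n$, and project the spans orthogonally onto its affine hull. Suppose that $N\le n/2$. The points of the cube within distance $\eps\sqrt n$ of one projected span lie in a product of two $\frac n2$-dimensional balls with radii $\sqrt n$ and $\eps\sqrt n$. This product has volume at most $(4\pi e\eps)^{n/2}$, which equals $1$ for $\eps=1/(4\pi e)$. There are at most $N^{aN}$ spans. They cannot cover the volume $2^n$ once $n$ is a large multiple of $N\log N$.
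\end{proof}

The functions in this proof have level lines of bounded curvature. Replacing $|\kappa|$ by $|\kappa|^p$ with $p>1$ in the energy, as in Euler's elastica, therefore does not improve the rate.

\subsection{Transfer to Parabolic Molecules}

We use the terminology of \cite{GKKS}, with $\omega(\lambda,\mu)$ denoting the index distance for $\alpha=\frac12$. It is at least the ratio of the larger to the smaller of the two scales. Two parametrizations are $(\frac12,k)$-consistent if the row and column sums of $\omega^{-k}$ are bounded. By \cite[Theorem 4.2]{GKKS}, for each $n$ the cross-Gramian of two systems of $\frac12$-molecules of sufficiently high order, with scales bounded from below, is $O(\omega^{-n})$.

\begin{cor}\label{cor:transfer}
Let $\gamma<1$. Let $(m_\mu)_\mu$ be a system of $\frac12$-molecules with scales $s_\mu\gtrsim1$, whose parametrization is $(\frac12,k)$-consistent with that of the curvelets for some $k$. If its order is sufficiently high, then \eqref{eq:synth}, \eqref{eq:weak}, and the coefficient decay in Theorem~\ref{thm:rate} hold with $m_\mu$ and $s_\mu$ in place of $\psi_\lambda$ and $2^j$. If it is a frame, then the $N$ largest coefficients and any dual frame yield the squared error $O(N^{-4/3})$ on $\cE$.
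\end{cor}

\begin{proof}
By Schur's test, the cross-Gramian and its transpose are bounded on $\ell^q$ for $\frac12\le q\le2$, with any power of the scale from a prescribed bounded range as a weight. By real interpolation they are bounded on the weak spaces which occur in \eqref{eq:weak} and Theorem~\ref{thm:rate}. It remains to expand $f$ and $m_\mu$ in curvelets.
\end{proof}

By \cite[Proposition 3.11 and Theorem 5.7]{GKKS}, this covers band-limited shearlets as well as compactly supported shearlets with sufficient smoothness and vanishing moments.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:forms}}\label{sub:forms}

Write $\xi=2^j\eta_1\nu_{\theta_\lambda}+2^{j/2}\eta_2\tau_{\theta_\lambda}$. On the support of $\hat\psi_\lambda$ the variable $\eta$ is bounded, and $|\eta_1|\asymp1$ for all but finitely many $j$. There the multiplier $2^j\xi^\perp/|\xi|^2$ has uniformly bounded derivatives in $\eta$. Since $w_\lambda2^{3j/4}2^{-j}=1$, the field $\Psi_\lambda$ and its derivatives with respect to $y=y_\lambda$ are $O(\varrho_\lambda)$.

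We choose $C_0$ so large that $C_0r>1$ for the finitely many exceptional $j$, and that otherwise the last factor in
\[
|\tau_\theta\cdot\xi|=2^ju\,\big|\eta_1-r\eta_2\cot(\theta-\theta_\lambda)\big|
\]
is bounded from below on the support whenever $u\ge C_0r$. For such $\theta$ we define $U(\cdot,\theta)$ by
\[
\hat U(\xi,\theta)=w_\lambda\,\frac{\nu_\theta\cdot\xi}{\tau_\theta\cdot\xi}\,\frac{\hat\psi_\lambda(\xi)}{4\pi^2|\xi|^2}.
\]
Because $\tau_\theta\cdot\xi^\perp=\nu_\theta\cdot\xi$, this function solves $XU=\tau_\theta\cdot\Psi_\lambda$. The first two $\theta$-derivatives of $(\nu_\theta\cdot\xi)/(\tau_\theta\cdot\xi)$ are $|\xi|^2/(\tau_\theta\cdot\xi)^2$ and $2|\xi|^2(\nu_\theta\cdot\xi)/(\tau_\theta\cdot\xi)^3$. So for $n\le2$ its $n$-th derivative is $u^{-1-n}$ times a multiplier with uniformly bounded derivatives in $\eta$. Consequently,
\begin{equation}\label{eq:Ubound}
|\partial_\theta^nU|+|\nabla_y\partial_\theta^nU|\lesssim r^2u^{-1-n}\varrho_\lambda\qquad\text{for }n\le2,\ u\ge C_0r .
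\end{equation}
Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. With $\chi^\delta=\chi(u/(C_0\delta))$, we put
\[
U^\delta_\lambda=(1-\chi^\delta)U,\qquad A^\delta_\lambda=\chi^\delta\Psi_\lambda,\qquad B^\delta_\lambda=-\partial_\theta U^\delta_\lambda .
\]
On horizontal vectors, $dU^\delta_\lambda=(1-\chi^\delta)\Psi_\lambda\cdot dx+\partial_\theta U^\delta_\lambda\,d\theta$, which is (i). Parts (ii) and (iii) follow from \eqref{eq:Ubound}, the bounds for $\Psi_\lambda$, and the estimate $|Xy_\lambda|\le2^ju+2^{j/2}=L_\lambda/r$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:weak}

By Remark~\ref{rem:smooth} and Fatou's lemma, it suffices to bound the left-hand side of \eqref{eq:weak} by a multiple of $(\|f\|_1+\|T\|)/\eps$ for a smooth lift $T$. The scale $j=0$ is covered by the $\ell^1$ bound in terms of $\|f\|_1$. We first prove a weak-type estimate for compactly supported forms and then deal with the tails of $\omega_\lambda$.

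For each level $i\ge0$, let $\cN_i$ be a maximal $r_i$-separated subset of $\M$. We regard these sets as disjoint and write $r_z=r_i$ for $z\in\cN_i$. Let $B_z$ be the closed ball of radius $2r_z$ about $z$. The balls of one level have bounded overlap. We fix a Borel partition $(Q_z)_{z\in\cN_i}$ of $\M$ into cells, where $Q_z$ lies within distance $r_z$ of $z$. We also fix a partition of unity $(\zeta_z)_{z\in\cN_i}$, where $\zeta_z\ge0$ is supported in $B_z$ and has Lipschitz constant $O(1/r_z)$. Define
\[
\beta_z=\sup|T(\phi\,dh)| ,
\]
with the supremum over all $1$-Lipschitz functions $h$ and all $r_z^{-1}$-Lipschitz functions $\phi$ which are supported in $B_z$ and satisfy $|\phi|\le1$.

\subsubsection{A Weak-Type Estimate for Cycles}

The idea is that a cycle cannot circulate inside a set whose pieces have small total diameter. In qualitative form this is familiar from the theory of metric currents \cite{AK00}.

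\begin{lemma}\label{lem:cycle}
For $\gamma<1$ and $\eps>0$ we have $\sum_{z\,:\,\beta_z>\eps r_z^\gamma}r_z^\gamma\lesssim\|T\|/\eps$.
\end{lemma}

\begin{proof}
{\it Step 1: Selection of cells.} Fix $J$, and go through the levels $i=J,J-1,\dots,0$ in this order. For $z\in\cN_i$, let $Q_z'$ be the part of $Q_z$ which is not covered by selected cells of levels $>i$. If $|T|(Q'_z)>\eps r_z^\gamma$, we select $Q_z$ and put $e_z=|T|(Q_z')$. Otherwise we put $e_z=0$. The sets $Q'_z$ of the selected cells are disjoint, so $\sum_ze_z\le\|T\|$.

Let $\eta=(1-\gamma)/6$. For $z\in\cN_i$ with $i\le J$, let $e_{z,n}$ be the sum of $e_{z'}$ over the selected cells of level $i+n$ which meet $B_z$, and put
\[
\Sigma_z=\sum_{n\ge0}2^{-\eta n}e_{z,n}.
\]
A cell meets a bounded number of balls on its own level and on each coarser level. Hence $\sum_z\Sigma_z\lesssim\|T\|$, and the points with $\Sigma_z>\eps r_z^\gamma$ satisfy $\sum r_z^\gamma\lesssim\|T\|/\eps$. We will show that
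\begin{equation}\label{eq:claim}
\Sigma_z\le\eps r_z^\gamma\quad\Longrightarrow\quad\beta_z\lesssim\eps r_z^\gamma ,
\end{equation}
uniformly in $J$. The lemma then follows by rescaling $\eps$ and letting $J\to\infty$.

{\it Step 2: The exceptional sets.} Assume that $\Sigma_z\le\eps r^\gamma$, where $r=r_z=r_i$. Then $e_{z,n}\le2^{\eta n}\eps r^\gamma$. So at most $2^{(\eta+\gamma/2)n}$ selected cells of level $i+n$ meet $B_z$, and each has diameter at most $2r2^{-n/2}$. Let $F_n$ be the union of the selected cells of levels $\ge i+n$ which meet $B_z$. Since $\eta+\frac\gamma2-\frac12=-2\eta$, the diameters of these cells sum to $O(r2^{-2\eta n})$.

Consider a point of $B_z\setminus F_n$. If it lies in a selected cell of some level in $[i,i+n)$, then it lies in $Q'_{z'}$ for the finest such cell. Otherwise it lies in $Q'_{z'}$ for one of the boundedly many unselected cells of level $i$ which meet $B_z$. Therefore
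\begin{equation}\label{eq:outside}
|T|(B_z\setminus F_n)\lesssim\eps r^\gamma+\sum_{l<n}e_{z,l}\lesssim2^{\eta n}\eps r^\gamma .
\end{equation}

{\it Step 3: Flattening the test functions.} Let $\phi,h$ be as in the definition of $\beta_z$. The set $\phi(F_n)$ is contained in a finite union $O$ of open intervals of total length $\lesssim2^{-2\eta n}$, which we take empty if $F_n$ is empty. Put
\[
\phi_n(p)=\int_0^{\phi(p)}\one_{\R\setminus O}(s)\,ds ,
\]
and define $h_n$ from $h$ in the same way. These functions satisfy the same constraints as $\phi$ and $h$. They are locally constant at every point of $F_n$, and
\[
|\phi_n-\phi|\lesssim2^{-2\eta n},\qquad|h_n-h|\lesssim r2^{-2\eta n}.
\]
For $n>J-i$ we have $\phi_n=\phi$ and $h_n=h$. By \eqref{eq:outside}, $|T(\phi_0\,dh_0)|\lesssim\eps r^\gamma$. Since $T$ is a cycle,
\[
T(\phi_{n+1}dh_{n+1})-T(\phi_ndh_n)=T\big((\phi_{n+1}-\phi_n)\,dh_{n+1}\big)-T\big((h_{n+1}-h_n)\,d\phi_n\big).
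\]
Both forms on the right vanish outside $B_z\setminus F_{n+1}$ and are $O(2^{-2\eta n})$ on horizontal unit vectors. By \eqref{eq:outside}, the difference is $O(2^{-\eta n}\eps r^\gamma)$. Summation over $n$ proves \eqref{eq:claim}.
\end{proof}

\subsubsection{Actual Proof}

Let $\lambda\in\Lambda_j$ with $j\ge1$. Choose functions $\varphi_m$, $m\ge0$, with sum one on $[1,\infty)$, such that $\varphi_m$ is supported in $[2^{m-1},2^{m+1}]$ and is $O(2^{-m})$-Lipschitz. We decompose
\[
\omega_\lambda=\sum_{m\ge0}\ \sum_{z\in\cN_{j+2m}}\zeta_z\,\varphi_m(L_\lambda)\,\omega_\lambda .
\]
Here $r_z=2^{-m}r_j$. For a non-zero term we have $L_\lambda\asymp2^m$ within distance $O(r_z)$ of $z$. Since $|\nabla_H\log W_\lambda|\lesssim L_\lambda/r_j$, we also have $W_\lambda\asymp W_\lambda(z)$ there. By Lemma~\ref{lem:forms}(iii), the components of the term are $O(W_\lambda(z))$ and have Lipschitz constant $O(W_\lambda(z)/r_z)$. The functions $x_1,x_2,\cos2\theta,\sin2\theta$ are Lipschitz, and $2\,d\theta=\cos2\theta\,d(\sin2\theta)-\sin2\theta\,d(\cos2\theta)$. Hence \eqref{eq:pairing} gives
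\[
|d_\lambda(f)|\lesssim\sum_{m\ge0}\sum_zK_m(\lambda,z)\,\beta_z ,
\]
where $K_m(\lambda,z)=W_\lambda(z)$ if $z\in\cN_{j+2m}$ and $L_\lambda(z)\asymp2^m$, and $K_m(\lambda,z)=0$ otherwise.

For fixed $z$ and $m$, one scale and $O(2^m)$ directions occur. For fixed $\lambda$, we compare the sum over $z$ with an integral and use $\int\varrho_\lambda\,dx\asymp r_j^3$. This yields, for $\frac12\le q\le1$,
\[
\sum_\lambda K_m(\lambda,z)^q\lesssim2^{m(1-2q)},\qquad\sum_zK_m(\lambda,z)\lesssim(2^{-m}r_j)^{-4}\cdot2^{-2m}\cdot2^mr_j\cdot r_j^3=2^{3m}.
\]
The $q$-th power of the norm of $K_m$ on $\ell^q$ is thus $O(2^{m(1-2q)})$ for $\frac12\le q\le1$. By Schur's test it is $O(2^{m(3q-4)})$ for $q\ge1$. Inserting the weights $r^{\gamma(1-q)}$ on both index sets costs a further factor of at most $2^{m|\gamma(1-q)|}$. For all $q$ close enough to $1$, these bounds decay geometrically in $m$.

Let $K=\sum_mK_m$, and give each index on either side the mass $r^\gamma$. We have shown that the map $(\beta_z/r_z^\gamma)_z\mapsto((K\beta)_\lambda/r_\lambda^\gamma)_\lambda$ is bounded on $L^q$ for some $q<1$ and for some $q>1$. By real interpolation it is bounded on $L^{1,\infty}$. Lemma~\ref{lem:cycle} now gives \eqref{eq:weak}. \qed

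\subsection{Proof of Proposition \ref{prop:stable}}\label{sub:stable}

The map $S_t$ is continuous on $L^2$, and the $\cK$-norm is lower semicontinuous. By Remark~\ref{rem:smooth}, it therefore suffices to prove $\|S_tg\|_\cK\lesssim V:=\|g\|_1+\|T\|$ for a smooth lift $T$ of $g$. We write $c_\lambda=c_\lambda(g)$ and assume that the finite set $\Gamma=\{\lambda:|c_\lambda|>tw_\lambda\}$ is not empty. The plan is to replace thresholding by a slowly varying multiplier, and to apply this multiplier directly to $T$.

\subsubsection{A Slowly Varying Multiplier}

For $j\ge0$ and $p\in\M$ we define
\[
M_j(p)=\max_{\mu\in\Gamma}\ \frac{r_j}{r_\mu}\Big(1+\frac{\dist(p,p_\mu)}{r_j}\Big)^{-5},\qquad\chi_j=\min\{1,(2M_j-1)_+\}.
\]
Directly from the definition,
\begin{equation}\label{eq:M}
2^{-3}M_j\le M_{j+1}\le2^{-1/2}M_j,\qquad M_j(p')\le\Big(1+\frac{\dist(p,p')}{r_j}\Big)^5M_j(p).
\end{equation}
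The functions $\chi_j$ decrease with $j$ and vanish for large $j$. Moreover, $|\nabla_H\chi_j|\lesssim r_j^{-1}\one_{\{1/2\le M_j\le1\}}$. By \eqref{eq:M}, each point lies in at most three of these sets, so that
\begin{equation}\label{eq:gradchi}
\sum_jr_j\int|\nabla_H\chi_j|\,d|T|\lesssim\|T\| .
\end{equation}
For $\lambda\in\Lambda_j$ put $\chi_\lambda=\chi_j(p_\lambda)$. Then $\chi_\lambda=1$ on $\Gamma$. If $\chi_\lambda\ne0$, there is a $\mu\in\Gamma$ with $s=r_j/r_\mu>\frac12$ and $\dist(p_\lambda,p_\mu)\le(2s)^{1/5}r_j$. For fixed $\mu$ and $j$, there are $O(s^{4/5})$ such indices by \eqref{eq:count}, and they satisfy $w_\lambda^2=s^{-1}w_\mu^2$. Summing over $j$ and using \eqref{eq:weak2}, we get
\[
\sum_{\chi_\lambda\ne0}w_\lambda^2\lesssim\sum_{\mu\in\Gamma}w_\mu^2\lesssim V/t .
\]
Let $\tilde g=\sum_\lambda\chi_\lambda c_\lambda\psi_\lambda$. The coefficients in the expansions defining $S_tg$ and $\tilde g$ differ by at most $tw_\lambda$, and only where $\chi_\lambda\ne0$. So \eqref{eq:synth} gives $\|S_tg-\tilde g\|_\cK\lesssim V$. It remains to bound $\|\tilde g\|_\cK$.

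\subsubsection{Construction of a Cycle}

Let $\varphi$ be a radial Schwartz function with $\hat\varphi=1$ for $|\xi|\le c$ and $\hat\varphi=0$ for $|\xi|\ge2c$. Let $P_i$ denote convolution in $x$ with $\varphi_i=2^{2i}\varphi(2^i\cdot)$, and put $\Delta_i=P_i-P_{i-1}$. We choose $c$ so small that $P_0\psi_\lambda=0$ whenever $j\ge1$. These operators preserve horizontal measures and commute with the divergence.

For $i\ge1$, the measure $\Delta_i(\chi_iT)$ has the divergence $e_i=\Delta_i(T\cdot\nabla\chi_i)$, which involves only horizontal derivatives of $\chi_i$. We remove it as follows. For $p=(x,\theta)$ and $z\in\R^2$, let $\Pi_{p,z}$ be the tangent measure of the horizontal path from $p$ to $(x+z,\theta)$ described after \eqref{eq:ballbox}. Its mass is $O(|z|+|z|^{1/2})$, and it depends on $x$ only by translation. Its divergence is the unit mass at the initial point minus the unit mass at the end point. Put
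\[
H_i=-\iint\Pi_{p,z}\,\varphi_{i-2}(z)\,dz\,de_i(p).
\]
Then $\dv H_i=P_{i-2}e_i-e_i=-e_i$ and $\|H_i\|\lesssim r_i\|e_i\|$. By \eqref{eq:gradchi},
\begin{equation}\label{eq:H}
\sum_{i\ge1}\|H_i\|\lesssim\|T\| .
\end{equation}
Thus $Z_i=\Delta_i(\chi_iT)+H_i$ is a horizontal cycle. The map $e_i\mapsto H_i$ commutes with translations in $x$, so $Z_i$ has its frequency support in $\{c2^{i-1}\le|\xi|\le c2^{i+1}\}$. The marginal of its spatial part is divergence-free and has frequency support in the same annulus. Hence $Z_i$ is a lift of a function $h_i$ with $\|h_i\|_1\lesssim2^{-i}\|Z_i\|\lesssim2^{-i}\|T\|$.

Let $h=\sum_ih_i$ and $Z=\sum_iZ_i$, both finite sums. Summation by parts gives
\[
\sum_{i\ge1}\Delta_i(\chi_iT)=\sum_{i\ge1}P_i\big((\chi_i-\chi_{i+1})T\big)-P_0(\chi_1T).
\]
Since the $\chi_i$ decrease, the right-hand side has mass $O(\|T\|)$. Together with \eqref{eq:H}, this shows that $\|h\|_\cK\lesssim\|T\|$.

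\subsubsection{Comparison of Coefficients}

By \eqref{eq:synth}, the proof is complete once we show that
\begin{equation}\label{eq:compare}
\sum_\lambda|d_\lambda(h)-\chi_\lambda d_\lambda(g)|\lesssim V .
\end{equation}
The scale $j=0$ contributes $O(\|h\|_1+\|g\|_1)$. Let $\lambda\in\Lambda_j$ with $j\ge1$. In view of the frequency supports, there is a constant $i_0$ such that \eqref{eq:pairing} gives
\[
d_\lambda(h)-\chi_\lambda d_\lambda(g)=\sum_{i\ge1,\ |i-j|\le i_0}\Big(T\big((\chi_i-\chi_\lambda)\,\Delta_i\omega_\lambda\big)+H_i(\omega_\lambda)\Big).
\]
By \eqref{eq:sumW} and \eqref{eq:H}, the terms $H_i(\omega_\lambda)$ contribute $O(\|T\|)$ to \eqref{eq:compare}.

For the other terms, note that $|\Delta_i\omega_\lambda|\lesssim W_\lambda$, because $\varrho_\lambda(x-z)\le(1+2^j|z|)^{10}\varrho_\lambda(x)$. Suppose that $\chi_i(p)\ne\chi_\lambda$. Then $M_i(p)$ and $M_j(p_\lambda)$ are neither both $\ge1$ nor both $\le\frac12$. By \eqref{eq:M}, this forces $D_\lambda(p)^{-5}\lesssim M_j(p)\lesssim D_\lambda(p)^5$. Hence, in all cases,
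\[
|\chi_i(p)-\chi_\lambda|\lesssim D_\lambda(p)^{1/2}\min\{M_j(p),M_j(p)^{-1}\}^{1/10}.
\]
By \eqref{eq:sumW}, these terms contribute at most a multiple of
\[
\int\sum_{j\ge1}\min\{M_j(p),M_j(p)^{-1}\}^{1/10}\,d|T|(p).
\]
The sum is uniformly bounded, since $0<M_{j+1}\le2^{-1/2}M_j$. This proves \eqref{eq:compare}. \qed

\subsection{Proof of Proposition \ref{prop:arcs}}\label{sub:arcs}

By Fatou's lemma we may assume that $f$ is a finite sum \eqref{eq:layers}. For the finitely many scales with $r_j>\frac1{10}$, the claim follows from $|c_\lambda(f)|\lesssim\int_{[0,1]^2}\varrho_\lambda$. We therefore fix $j$ with $r=r_j\le\frac1{10}$.

\subsubsection{Decomposition into Arcs}

For an arc $I$ of one of the curves $\sigma$, let $|I|$ be its length, $\Theta_I=\int_I|\kappa|\,ds$ its turning, and $a_I=a_\sigma$ its weight. We call $I$ {\em complete} if
\[
\Theta_I\le\tfrac1{10}\qquad\text{and}\qquad|I|\,(r+\Theta_I)\le r^2,
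\]
with equality in at least one of the two. Every point starts a complete arc, and this is a proper subarc, because $\sigma$ turns by at least $2\pi$. We cover each curve by consecutive complete arcs, the last of which may overlap the first. Each point is covered at most twice.

The {\em class} of $I$ is the number $\delta=2^mr$, $m\in\{0,1,\dots\}$, with $\delta\le r+\Theta_I<2\delta$. Then $|I|\le r^2/\delta$ and $\Theta_I<2\delta$. If $\Theta_I\ge r$, then $\Theta_I\ge\delta/2$. Otherwise $\delta=r$ and $|I|\ge r/2$. In both cases $|I|+\Theta_I\ge\delta/2$, and therefore
\begin{equation}\label{eq:arcs}
\sum_{I\text{ of class }\delta}|a_I|\lesssim\delta^{-1}.
\end{equation}
The disjointness of the curves enters only through the next lemma.

\begin{lemma}\label{lem:groups}
The arcs of class $\delta$ can be divided into $O(\delta r^{-4})$ groups such that the arcs of one group lie in a common rectangle of size $O(r^2/\delta)\times O(r^2)$, and their tangents make an angle $O(\delta)$ with its first axis.
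\end{lemma}

\begin{proof}
If $\Theta_I=\frac1{10}$, then $\delta\asymp1$ and $|I|\lesssim r^2$. We group these arcs by the square of a grid of mesh $r^2$ in which they start.

All other arcs satisfy $|I|>r^2/(2\delta)$. By symmetry it suffices to treat those whose initial tangent is within $\pi/4$ of the $x_1$-axis. Such an arc is a graph of slope at most $2$ over an interval of length at least $r^2/(4\delta)$. This interval contains an interval $J$ of the grid of mesh $r^2/(8\delta)$. We group the arcs according to $J$ and to the pair of their heights at the two end points of $J$, rounded down to multiples of $r^2$.

Two of the graphs over $J$ either coincide or are disjoint, since the curves are simple and pairwise disjoint. The pairs of rounded heights which occur for $J$ thus form a chain in the product order, and there are at most $2r^{-2}+1$ of them. As there are $O(\delta r^{-2})$ intervals $J$, we obtain $O(\delta r^{-4})$ groups. Within a group, the chords over $J$ agree up to $O(r^2)$ in position and up to $O(\delta)$ in slope. Each tangent of an arc is within $2\delta$ of the direction of its chord, and the arc has length at most $r^2/\delta$. This gives the rectangle.
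\end{proof}

\subsubsection{Actual Proof}

We have $d_\lambda(f)=\sum_\sigma\pm a_\sigma\int_\sigma\Psi_\lambda\cdot dx$. We split each integral along the covering arcs, shortening the last one, and apply Lemma~\ref{lem:forms}(i) to the lift of each piece with $\delta$ equal to its class. At the junction of two pieces of classes $\delta'\le\delta$, there remains the term $\pm(U^\delta_\lambda-U^{\delta'}_\lambda)$, which we assign to the arc of class $\delta$. By Lemma~\ref{lem:forms}(ii),
\[
|d_\lambda(f)|\lesssim\sum_I|a_I|\int_I\varrho_\lambda\,d\mu_{I,\ell}.
\]
Here $\mu_{I,\ell}$ is a positive measure on $I$ which does not depend on $k$. With $u=u_\lambda$ evaluated at the normal direction, it consists of the density
\[
\one_{\{u\le2C_0\delta\}}+\frac{r^2}{(\delta+u)^2}\,|\kappa|
\]
and of at most two point masses of size $\one_{\{u\le2C_0\delta\}}\,r^2/(r+u)$.

Let $n(I,\ell)$ be the least $n\ge0$ such that $u\le2^n(2C_0+4)\delta$ at the initial point of $I$. Along $I$, the value of $u$ changes by at most $2\delta$. If $n=n(I,\ell)\ge1$, then $u>2C_0\delta$ and $u\gtrsim2^n\delta$ on all of $I$. For an arc of class $\delta=2^mr$, each value $n$ is taken by $O(2^{m+n})$ directions $\ell$. For $n=0$, the two parts of the density contribute $O(2^mr^2/\delta)=O(r)$ to the sum of the masses over these directions, and the point masses contribute $O((1+m)r)$. For $n\ge1$, only the curvature term is present, and it contributes $O(2^{m+n}4^{-n}r^2/\delta)$. Altogether,
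\begin{equation}\label{eq:massI}
\sum_{\ell\,:\,n(I,\ell)=n}\|\mu_{I,\ell}\|\lesssim(1+m)\,2^{-n}\,r .
\end{equation}
For fixed $\ell$, the boxes $R_\lambda=y_\lambda^{-1}([0,1)^2)$ tile the plane. We define
\[
b^{m,n}_\lambda=\sum_{\substack{I\text{ of class }2^mr\\ n(I,\ell)=n}}|a_I|\,\mu_{I,\ell}(R_\lambda).
\]
Then $|d_\lambda(f)|$ is bounded by a multiple of the convolution, in the variable $k$, of $\sum_{m,n}b^{m,n}$ with $(1+|k|)^{-10}$. This convolution is bounded on $\ell^q$, so
\[
\sum_{\lambda\in\Lambda_j}|d_\lambda(f)|^q\lesssim\sum_{m,n\ge0}\ \sum_{\lambda\in\Lambda_j}(b^{m,n}_\lambda)^q .
\]
By \eqref{eq:arcs} and \eqref{eq:massI}, $\sum_\lambda b^{m,n}_\lambda\lesssim(1+m)2^{-m-n}$.

We next count the non-zero entries of $b^{m,n}$. One group from Lemma~\ref{lem:groups} involves $O(2^{m+n})$ directions. For each of them, the rectangle of the group has extent $O(2^nr^2)$ along $\nu_{\theta_\lambda}$ and $O(r)$ along $\tau_{\theta_\lambda}$, so it meets $O(2^n)$ boxes. There are $O(2^mr^{-3})$ groups, and hence $O(4^{m+n}r^{-3})$ non-zero entries. H\"older's inequality gives
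\[
\sum_{\lambda\in\Lambda_j}|d_\lambda(f)|^q\lesssim r^{-3(1-q)}\sum_{m,n\ge0}(1+m)^q\,2^{(m+n)(2-3q)}.
\]
The series converges for $q>\frac23$. \qed

\begin{remark}
Suppose that all $|a_\sigma|=1$ and $\sum_\sigma E(\sigma)\le E_0$. By \eqref{eq:arcs} we may then let each arc form its own group, so that $b^{m,n}$ has $O(4^nr^{-1})$ non-zero entries, with constants depending on $E_0$. The same computation gives $\sum_{\Lambda_j}|c_\lambda(f)|^q\lesssim2^{j(1/2-3q/4)}$ for every $q\in(\frac23,1]$. The squared error $O(N^{-2+\eps})$ known for cartoon-like functions thus holds for all sets bounded by such curves, with a constant that depends on the set only through its total length and total curvature.
\end{remark}

\end{document}
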